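\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{center}
{\bf Cubic defining relations and minimal presentations\\
for Lie tori and supertori of every rank and nullity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we present the universal central extension (UCE) $K$ of an
arbitrary Lie torus or supertorus by an explicit finite set of root vectors
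and relations of degree at most three. There is no restriction on the rank,
the nullity or the type. We then adjoin $m\geq1$ degree derivations to $K$.
In the Lie algebra case, the least numbers of generators and of relations
are exactly $\max\{2,m\}$ and $\max\{2,\binom m2\}$. In particular, every
elliptic Lie algebra is defined by two generators and two relations. For
the elliptic Lie superalgebras, the least numbers are three and three.
\end{abstract}

\section*{Introduction}

In 1985, motivated by simple elliptic singularities, K.~Saito \cite{S} began
the study of root systems whose semidefinite form has a radical of arbitrary
dimension $n$. This $n$ is the {\it nullity}, and the case $n=2$ is called
{\it elliptic}. In 1997, B.~Allison, S.~Azam, S.~Berman, Y.~Gao and
A.~Pianzola \cite{AABGP} developed the theory of extended affine Lie
algebras (EALA's for short). By work of Y.~Yoshii \cite{Yo} and E.~Neher
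(see \cite{N2}), the core of an EALA is a {\it Lie torus}. A Lie torus has
a type, which is a finite irreducible root system of some rank $l\geq 1$.

In 2000, K.~Saito and D.~Yoshii \cite{SY} obtained finite presentations in
the simply-laced elliptic case. In 2004, H.~Yamane \cite{Y} attached a
finitely presented Lie algebra or superalgebra $\fg_{\mathcal D}$ to each
elliptic root system with $l\geq2$. He determined its root spaces and proved
that its derived algebra is a UCE. For arbitrary nullity, M.~Yousofzadeh
\cite{You} in 2008 and S.~Azam, H.~Yamane and M.~Yousofzadeh \cite{AYY} in
2010 found finite presentations of the UCE's of Lie tori. Their method uses
the coordinatization theorems, and it leaves out the types $A$, $C$ and $BC$.

More recently, several general criteria for the existence of a finite
presentation of a UCE have appeared. E.~Zelmanov and Z.~Zhang \cite{ZZ}
treated $\fsl_N(A)$ for $N\geq3$ and a finitely presented associative algebra
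$A$; the same statement fails for $N=2$ \cite{Z}. In 2025, M.~Lau and
O.~Mathieu \cite{LM} treated the Tits--Kantor--Koecher algebras of finitely
presented Jordan algebras. In 2026, C.~Mart\'{\i}nez, E.~Zelmanov and
Z.~Zhang \cite[\S4]{MZZ} gave a criterion for Lie superalgebras with a finite
grading, based on finite generation of the root spaces as modules. Such
criteria give the bare existence of a finite presentation for further Lie tori.

Here we answer two more precise questions: which relations suffice, and how
many are needed. First, we give one explicit list of relations, of degree at
most three, which defines the UCE of every Lie torus or supertorus (see
Theorem~\ref{thm:main}). The generators are root vectors in a box of radius
two. Thus the presentation and UCE theorems of \cite{Y} are extended beyond
both hypotheses $l\geq2$ and $n=2$, and the types omitted in \cite{AYY},
including $A_1$ and $BC_1$, are covered. No classification is used. In this
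generality the root system does not determine the algebra, so, unlike
\cite{Y}, we start from a given torus and use finitely many of its structure
constants.

Second, we consider the UCE together with $m$ degree derivations; the
algebra $\fg_{\mathcal D}$ is of this form with $m=2$. For Lie algebras we
find the least numbers of generators and of relations, and we attain both in
one presentation (see Theorem~\ref{thm:min}). They depend only on $m$. For
superalgebras we do the same when $m\leq2$; when $m\geq3$ we find the least
number of generators, but the least number of relations only to within one.
In particular, $\fg_{\mathcal D}$ needs exactly two generators and two
relations if its root system is reduced, and three of each otherwise (see
Corollary~\ref{cor:elliptic}). For presentations of bounded size of affine
Kac--Moody groups, see \cite{CKR}.

Some of our tools are borrowed. As in \cite{Y}, we transport relations by
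automorphisms lifting reflections. In type $A_1$, our relations are a finite
part of the usual infinite presentation of the universal
Tits--Kantor--Koecher algebra (see \cite{Z}), and Lemma~\ref{lem:close} is an
effective finite generation statement in the spirit of \cite{MZZ}. Merging
eigenvectors into one generator goes back to M.~Kuranishi \cite{Ku}; see
\cite{LW} for generators of Kac--Moody algebras. Our two lower bounds are
modelled on arguments for the deficiency of groups \cite{E}, \cite{H}.

The sections are arranged in the following way. In \S1, we fix the axioms
and the notation. In \S2, we give the relations and state the results. In
\S3, we prove Theorem~\ref{thm:main}. In \S4, we construct the presentations
of Theorem~\ref{thm:min}, and in \S5 we prove its lower bounds.

\section{Preliminary}

\subsection{Lie tori and supertori}

The ground field is $\C$. Let $\Delta$ be a finite irreducible root system,
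reduced or not, of rank $l\geq1$, with $0\notin\Delta$. Let
$\Lambda\cong\Z^n$ with $n\geq1$, let $\Gamma:=\Z\Delta\oplus\Lambda$, and
let $\gamma\mapsto\bar\gamma$ be the projection to $\Z\Delta$. If
$\bar\gamma\in\Delta$, put
$\langle\beta,\gamma^\vee\rangle:=2(\bar\beta,\bar\gamma)/(\bar\gamma,\bar\gamma)$
and $s_\gamma\beta:=\beta-\langle\beta,\gamma^\vee\rangle\gamma$.

Let $L=\bigoplus_{\gamma\in\Gamma}L_\gamma$ be a $\Gamma$-graded Lie
superalgebra, and let
$R:=\{\gamma\in\Gamma\,|\,\bar\gamma\ne0,\ L_\gamma\neq0\}$. We call $L$ a
{\it Lie supertorus} if it has the following properties.

\medskip
(LT1) $\bar R=\Delta$, and $R$ spans $\Q\otimes\Gamma$.

(LT2) For $\gamma\in R$, we have $\dim L_\gamma=1$, and there is an
$h_\gamma\in[L_\gamma,L_{-\gamma}]$ which acts on each $L_\beta$ as the scalar
$\langle\beta,\gamma^\vee\rangle$.

(LT3) $L$ is generated by the $L_\gamma$ with $\gamma\in R$.
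\medskip

The odd part may be zero, and the center need not be zero. The Lie
$\Z^n$-tori of \cite{Yo}, \cite{N2} are purely even examples. By
\cite[Theorem~2.1]{Y}, $[\fg_{\mathcal D},\fg_{\mathcal D}]$ is an example
with $n=2$.

Let $\gamma\in R$ and $h_\gamma=[e,f]$ with $e\in L_\gamma$,
$f\in L_{-\gamma}$. If $\gamma$ is even, then
$\exp(\ad e)\exp(-\ad f)\exp(\ad e)$ maps $L_\beta$ onto $L_{s_\gamma\beta}$.
If $\gamma$ is odd, then $[[e,e],f]=-4e$, so $2\gamma$ is an even root, and
$s_\gamma=s_{2\gamma}$. Hence the group $W$ generated by the $s_\gamma$
($\gamma\in R$) preserves $R$ and the parities of the roots.

Fix $\theta\in R$ with $\bar\theta$ of maximal length, and put
\[
a(\beta):=\langle\beta,\theta^\vee\rangle,\qquad
\Phi:=\{\gamma\in R\,|\,a(\gamma)\neq0\}.
\]
Then $a(\Phi)\subset\{\pm1,\pm2\}$. A root $\gamma$ with $a(\gamma)=\pm2$
satisfies $\bar\gamma=\pm\bar\theta$, and so it is even. For a
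$\Gamma$-graded space $V$ and $p\in\Z$, let
$V(p):=\bigoplus_{a(\beta)=p}V_\beta$.

\begin{lemma}\label{lem:basic}
{\rm(1)} $L$ is generated by the $L_\gamma$ with $\gamma\in\Phi$.

{\rm(2)} There are linearly independent $\sigma_1,\ldots,\sigma_n\in\Lambda$
with $\theta+\sigma_i\in R$.
\end{lemma}

\begin{proof}
(1) The subalgebra generated by these spaces is normalized by $L(0)$, so it
is an ideal. The span of $\bar\Phi$ is stable under the Weyl group of
$\Delta$, so it is $\Q\Delta$. Thus for $\beta\in R$ there is a
$\gamma\in\Phi$ with $L_\beta=[h_\gamma,L_\beta]$. Now use (LT3).

(2) Let $\Lambda'$ be the $\Q$-span of
$\{\sigma\in\Lambda\,|\,\theta+\sigma\in R\}$. Lift a base of $\Delta$ to $R$,
and let $V$ be the $\Q$-span of the lifts. Let $\beta\in R$. Using the
reflections in the lifts, we find $\beta'\in R\cap V$ and $k\in\{1,2\}$ with
$\sigma:=\beta-k\beta'\in\Lambda$. Then
$s_{\beta'}s_\beta\gamma=\gamma-\langle\gamma,\beta^\vee\rangle\sigma$.
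Take $\gamma=w\theta$ with $w\in W$ and
$\langle\gamma,\beta^\vee\rangle\ne0$, and apply $w^{-1}$. We get
$\sigma\in\Lambda'$. Hence $R\subset V+\Lambda'$, and $\dim\Lambda'=n$ by (LT1).
\end{proof}

\subsection{Universal central extension}

By (LT2--3), $L$ is perfect. Let $K\to L$ be its UCE. We use the following
standard facts (see \cite{N1}): $K$ is perfect, it inherits the
$\Gamma$-grading, and every central extension $K'\to K$ with $K'$ perfect is
an isomorphism.

\begin{lemma}\label{lem:uce}
$K$ is a Lie supertorus, and $K_\beta\to L_\beta$ is bijective if
$\bar\beta\neq0$.
\end{lemma}

\begin{proof}
For $\gamma\in R$, lift $h_\gamma$ to $[K_\gamma,K_{-\gamma}]$. Its adjoint
action agrees, modulo the center, with the derivation which is
$\langle\beta,\gamma^\vee\rangle$ on $K_\beta$. Since $K$ is perfect, the two
derivations are equal. So $K_\beta$ contains no nonzero central element if
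$\bar\beta\ne0$. This gives the bijectivity and (LT1--2). The subalgebra
generated by the $K_\gamma$ ($\gamma\in R$) and the center together span $K$,
so this subalgebra contains $[K,K]=K$.
\end{proof}

\section{Presentations}

\subsection{Definition with generators and relations}

Fix $\sigma_1,\ldots,\sigma_n$ as in Lemma~\ref{lem:basic}. Choose
homomorphisms $c_1,\ldots,c_n:\Gamma\to\Q$ with $c_i(\theta)=0$ and
$c_i(\sigma_j)=\delta_{ij}$. Put
\[
|\gamma|:=\max_i|c_i(\gamma)|,\qquad B:=\{\gamma\in\Phi\,|\,|\gamma|\leq2\}.
\]
The set $B$ is finite, because $\Phi$ lies in finitely many cosets of
$\Lambda$. Choose $0\neq x_\gamma\in L_\gamma$ for $\gamma\in\Phi$. We also
regard $x_\gamma$ as an element of $K$, by Lemma~\ref{lem:uce}. For
$\al,\beta,\gamma\in\Phi$, define scalars by
\[
[x_\al,x_\beta]=N_{\al,\beta}\,x_{\al+\beta},\qquad
[[x_\al,x_\beta],x_\gamma]=N_{\al,\beta,\gamma}\,x_{\al+\beta+\gamma},
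\]
whenever the index of the vector on the right is in $\Phi$.

Let $\fg$ be the Lie superalgebra with generators $E_\gamma$ ($\gamma\in B$),
where $E_\gamma$ has the degree and the parity of $x_\gamma$, and with the
following relations for $\al,\beta,\gamma\in B$.

\medskip
(CR1)\quad $[E_\al,E_\beta]=N_{\al,\beta}E_{\al+\beta}$\quad if
$a(\al+\beta)\neq0$ and $\al+\beta\notin\Phi\setminus B$.

(CR2)\quad $[[E_\al,E_\beta],E_\gamma]=N_{\al,\beta,\gamma}E_{\al+\beta+\gamma}$
\quad if $a(\al+\beta)=0$ and $\al+\beta+\gamma\notin\Phi\setminus B$.
\medskip

\noindent
Here a right-hand side means $0$ if its degree is not in $\Phi$. Note that
$a$ is nonzero on the degree of each relation.

For example, let $L=\fsl_2(\C_q)$, where
$\C_q=\bigoplus_{\lambda\in\Z^n}\C t^\lambda$ is any quantum torus. Write
$t^\lambda t^\mu t^\nu+t^\nu t^\mu t^\lambda=b_{\lambda\mu\nu}t^{\lambda+\mu+\nu}$.
Then $\fg$ has generators $E^\pm_\lambda$ and relations
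\[
[E^\pm_\lambda,E^\pm_\mu]=0,\qquad
[[E^\pm_\lambda,E^\mp_\mu],E^\pm_\nu]=b_{\lambda\mu\nu}E^\pm_{\lambda+\mu+\nu},
\]
where all subscripts of the $E^\pm$ are required to lie in $\{-2,\ldots,2\}^n$.

\subsection{Main theorems}

\begin{theorem}\label{thm:main}
Let $L$ be any Lie supertorus. Then $E_\gamma\mapsto x_\gamma$ defines an
isomorphism $\fg\to K$. In other words, $\fg\to L$ is a UCE. In particular,
\[
\fg=\Bigl(\bigoplus_{\gamma\in R}\fg_\gamma\Bigr)\oplus
\Bigl(\bigoplus_{\lambda\in\Lambda}\fg_\lambda\Bigr),
\qquad\dim\fg_\gamma=1\quad(\gamma\in R).
\]
\end{theorem}

The proof occupies \S3. A quotient of a finitely presented algebra is
finitely presented exactly when the kernel is finitely generated as an ideal.
So we get the following.

\begin{corollary}
A Lie supertorus $L$ is finitely presented if and only if the kernel of
$K\to L$ is finite dimensional.
\end{corollary}

An element $d\in\mathrm{Hom}(\Gamma,\C)$ defines the derivation of $K$ which
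is $d(\beta)$ on $K_\beta$. Let $D\subset\mathrm{Hom}(\Gamma,\C)$ be a subspace
which restricts injectively to $\Lambda$ and separates the points of
$\Lambda$. Regard $D$ as an abelian Lie algebra, and put
\[
\fe:=K\rtimes D,\qquad m:=\dim D\geq1 .
\]
The main case is $D=\mathrm{Hom}(\Lambda,\C)$, where $m=n$. The generators
and relations of a presentation are understood to be homogeneous for the
parity, but not necessarily for $\Gamma$.

\begin{theorem}\label{thm:min}
{\rm(1)} Every presentation of $\fe$ with $g$ generators and $r$ relations
satisfies $r\geq g$ and $r\geq g-m+\binom m2$.

{\rm(2)} If $L$ is a Lie algebra, then $\fe$ has a presentation with
$\max\{2,m\}$ generators and $\max\{2,\binom m2\}$ relations. Each of these
numbers is the least possible.

{\rm(3)} If the odd part of $L$ is nonzero, then $\fe$ has a presentation with
$m+1$ generators and $\binom m2+2$ relations. The number of generators is the
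least possible, and so is the number of relations if $m\leq2$. If $m\geq3$,
at least $\binom m2+1$ relations are needed.
\end{theorem}

The proof occupies \S4 and \S5. By \cite[Theorems~2.1 and~5.4]{Y}, the algebra
$\fg_{\mathcal D}$ is of the form $\fe$, with
$K=[\fg_{\mathcal D},\fg_{\mathcal D}]$ and with $D$ spanned by the elements
$h_{\Lambda_\delta}$, $h_{\Lambda_a}$ of that paper. Hence:

\begin{corollary}\label{cor:elliptic}
The elliptic Lie algebras $\fg_{\mathcal D}$ have presentations with two
generators and two relations. The elliptic Lie superalgebras
$\fg_{\mathcal D}$ with nonzero odd part have presentations with three
generators and three relations. None of these numbers can be lowered. The
same holds for every $\fe$ with $m=n=2$ and $l=1$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}

By Lemmas~\ref{lem:basic} and \ref{lem:uce}, $E_\gamma\mapsto x_\gamma$
defines a graded homomorphism $\pi:\fg\to K$, and $K$ is generated by the
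$K(p)$ with $p\neq0$. Let $\cP\subset\fg$ be the span of the generators. We
write the adjoint action by juxtaposition, so that $xzv=[x,[z,v]]$.

\subsection{Root vectors outside the box}

Put $\theta_0:=\theta$, $\theta_i:=\theta+\sigma_i$ ($1\leq i\leq n$) and
$s_i:=s_{\theta_i}$. For $0\leq i\leq n$, choose multiples $e_i$, $f_i$ of
$E_{\theta_i}$, $E_{-\theta_i}$ with $\pi[e_i,f_i]=h_{\theta_i}$. By (CR2),
$[e_i,f_i]$ acts on $\fg(p)$ as $p$. In particular, $e_i$ and $f_i$ generate a
copy of $\fsl_2$.

For $1\leq i\leq n$ and $\gamma\in\Phi$, put
\[
t_i\gamma:=s_is_0\gamma=\gamma+a(\gamma)\sigma_i,\qquad
u_i(\gamma):=c_i(\gamma)/a(\gamma).
\]
Then $t_i$ raises $u_i$ by one and fixes the other $u_j$. If all
$|u_i(\gamma)|\leq1$, then $\gamma\in B$. Also $s_0B=B$. Let
\[
B_0:=\{\gamma\in\Phi\,|\,0\leq u_i(\gamma)\leq1\mbox{ for all }i\}.
\]
This subset of $B$ contains all $\pm\theta_i$. Every element of $\Phi$ can be
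moved into $B_0$ by the $t_i^{\pm1}$, and for an element of $B$ this can be
done without leaving $B$.

\begin{lemma}\label{lem:nil}
The operators $\ad e_i$, $\ad f_i$ $(0\leq i\leq n)$ are locally nilpotent
on $\fg$.
\end{lemma}

\begin{proof}
Suppose $\gamma,s_i\gamma\in B$ and $p:=a(\gamma)>0$. By (CR1--2) and the
representation theory of $\fsl_2$ in $K$,
\begin{equation}\label{eq:string}
e_iE_\gamma=0,\qquad f_i^{\,p}E_\gamma\in\C^\times E_{s_i\gamma},\qquad
f_i^{\,p+1}E_\gamma=0 .
\end{equation}
If $a(\gamma)=-p<0$, the same holds with $e_i$ and $f_i$ exchanged. So if
$\gamma,t_i\gamma\in B$, then $E_\gamma$ and $E_{t_i\gamma}$ are obtained from
each other by applying $e_0,f_0,e_i,f_i$. Hence the $E_\gamma$ with
$\gamma\in B_0$ generate $\fg$. For these $\gamma$ we have $s_i\gamma\in B$
for all $i$, so (\ref{eq:string}) applies. An even derivation which is
nilpotent on each generator is locally nilpotent.
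\end{proof}

Thus $\bn_i:=\exp(\ad e_i)\exp(-\ad f_i)\exp(\ad e_i)$ is an automorphism of
$\fg$, and $\pi$ intertwines it with an automorphism of $K$. By
$\fsl_2$-theory, $\bn_i\fg(p)=\fg(-p)$, and $\bn_i^2=(-1)^p$ on $\fg(p)$.
Expanding the exponentials, we see that for $x\in\fg_\beta$,
\begin{equation}\label{eq:expand}
\bn_i^{\pm1}x\in\sum_{k-j-j'=a(\beta)}\C\,e_i^{\,j}f_i^{\,k}e_i^{\,j'}x
\ \subset\ \fg_{s_i\beta}.
\end{equation}
Let $\tau_i:=\bn_i\bn_0^{-1}$ ($1\leq i\leq n$), and let $T$ be the group
generated by the $\tau_i$. We have $\bn_0\tau_i\bn_0^{-1}=\tau_i^{-1}$. By
(\ref{eq:string}), $\bn_0\cP=\cP$, and
\begin{equation}\label{eq:tau}
\tau_i(\C E_\gamma)=\C E_{t_i\gamma}\qquad\mbox{if }\gamma,\,t_i\gamma\in B.
\end{equation}
Hence $M:=\sum_{\tau\in T}\tau(\cP)$ is a graded subspace which is stable under
all $\bn_i^{\pm1}$.

\begin{lemma}\label{lem:M}
$\pi$ maps $M$ bijectively onto $\bigoplus_{p\neq0}K(p)$.
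\end{lemma}

\begin{proof}
By (\ref{eq:tau}), $M$ is spanned by the set $\mathcal L$ of lines
$\tau(\C E_\gamma)$ with $\tau\in T$ and $\gamma\in B_0$. No such line is
killed by $\pi$, and their degrees exhaust $\Phi$. We must show that a line
in $\mathcal L$ is determined by its degree.

Let $\kappa:=\tau_i\tau_j\tau_i^{-1}\tau_j^{-1}$ with $i\ne j$. For
$\gamma\in B_0$, the roots $t_j^{-1}\gamma$, $t_i^{-1}t_j^{-1}\gamma$ and
$t_i^{-1}\gamma$ lie in $B$. So $E_\gamma$ is an eigenvector of $\kappa$ by
(\ref{eq:tau}). In particular, $e_k$ and $f_k$ are eigenvectors, and their
eigenvalues are mutually inverse because $[[e_k,f_k],e_k]=2e_k$. By
(\ref{eq:expand}), each $\bn_k^{\pm1}$ sends homogeneous eigenvectors of
$\kappa$ to homogeneous eigenvectors of $\kappa$. Hence $\kappa$ fixes every
line in $\mathcal L$. So the $\tau_i$ define an action of $\Z^n$ on
$\mathcal L$, which covers the free action of $\Z^n$ on $\Phi$ by the $t_i$.

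If two elements of $B_0$ are in the same $\Z^n$-orbit, we can pass from one to
the other inside $B_0$, one coordinate at a time. By (\ref{eq:tau}), their
lines are then in the same orbit. The claim follows.
\end{proof}

\subsection{Brackets of root vectors}

Let $\cN:=\{v\in\fg(0)\,|\,[v,M]\subset M\}$. By Lemma~\ref{lem:M}, the action
of an element of $\cN$ on $M$ can be computed in $K$.

\begin{lemma}\label{lem:N}
If $\al,\beta\in B$, $a(\al+\beta)=0$ and $|\al+\beta|\leq2$, then
$[E_\al,E_\beta]\in\cN$.
\end{lemma}

\begin{proof}
Put $\mu:=\al+\beta$, and let $V$ be the span of all $[E_{\al'},E_{\beta'}]$
with $\al',\beta'\in B$ and $\al'+\beta'=\mu$. We first show that
$\bn_jV=V$. Let $v\in V$, and suppose that $j=0$ or $c_j(\mu)\geq0$. Then
$|\mu-\theta_j|\leq2$. So $f_jv\in\cP$ by (CR2), and $f_j^2v=0$ by (CR1). Thus
$v$ is a vector of weight zero in a sum of trivial and adjoint
$\fsl_2$-modules, and $\bn_j^{\pm1}v=v-[e_j,f_jv]\in V$. If $c_j(\mu)<0$,
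exchange $e_j$ and $f_j$.

So both $V$ and $M$ are $T$-stable, and it suffices to prove
$[V,M_\gamma]\subset M$ for one $\gamma$ in each $\Z^n$-orbit of $\Phi$. Since
$|a(\gamma)|\leq2$, we can choose $\gamma$ with $c_i(\gamma)\in[-2,0]$ when
$c_i(\mu)\geq0$, and $c_i(\gamma)\in[0,2]$ otherwise. Then $\gamma\in B$ and
$|\gamma+\mu|\leq2$, so (CR2) applies.
\end{proof}

Put $f:=f_0$. For even $x,z$, let $H_x:=[x,f]$ and $x\circ z:=[H_z,x]$. If
$w$ is killed by $x$, $z$ and $x\circ z$, then
\begin{equation}\label{eq:quad}
xfw=H_xw,\qquad xzf^2w=(H_xH_z+H_zH_x-H_{x\circ z})w .
\end{equation}
Indeed, $zf^2w=[H_z,f]w+2fH_zw$, $xH_zw=0$, and
$[x,[H_z,f]]=[H_z,H_x]-H_{x\circ z}$. These identities hold in $\fg$ and in $K$.

Let $(p,q)$ be one of $(1,1)$, $(2,1)$, $(2,2)$. Let $\al,\beta\in\Phi$ with
$a(\al)=p$ and $a(\beta)=q$. We call the pair $(\al,\beta)$ {\it close} if
\[
|u_i(\al)-u_i(\beta)|\leq1\quad\mbox{and}\quad|u_i(\al)+u_i(\beta)|\leq1
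\qquad(1\leq i\leq n).
\]
In this case $\al,\beta\in B$, and $|\al+\beta|\leq2$ if $p=q$.

\begin{lemma}\label{lem:close}
Let $Y\subset M(p)\otimes M(q)$ be a subspace which is stable under $T$ and
under the even part of $\cN$. If $Y$ contains $M_\al\otimes M_\beta$ for all
close pairs, then $Y=M(p)\otimes M(q)$.
\end{lemma}

\begin{proof}
Let $x\in M_\al$, $y\in M_\beta$ and $\delta_i:=u_i(\al)-u_i(\beta)$. We prove
$x\otimes y\in Y$ by induction on $\sum_i|\delta_i|$, whose values lie in a
discrete subgroup of $\Q$. If all $|\delta_i|\leq1$, then a
$\Z^n$-translate of $(\al,\beta)$ is close, and we are done.

Suppose $|\delta_i|>1$. The element $e_i\circ e_i$ has degree
$\theta+2\sigma_i$, and it lies in $\cP$ by (CR2). So $H:=H_{e_i}$ and
$H':=H_{e_i\circ e_i}$ lie in $\cN$ by Lemma~\ref{lem:N}. Thus the operators
\[
S_1:=H,\qquad S_2:=2H^2-H'
\]
preserve $Y$. By (\ref{eq:quad}), $S_j$ acts as $e_i^{\,j}f^j$ on $K(1)$ and
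$K(2)$. Hence $S_j$ maps $M_{\gamma-j\sigma_i}$ onto $M_\gamma$ if
$a(\gamma)=j$, and $S_2M(1)=0$.

If $\delta_i>1$, write $x=S_px'$ with $x'\in M_{\al-p\sigma_i}$. Then
\[
x\otimes y=\begin{cases}
S_1(x'\otimes y)-x'\otimes Hy&\mbox{if $p=1$,}\\
S_2(x'\otimes y)-4Hx'\otimes Hy-x'\otimes S_2y&\mbox{if $p=2$.}
\end{cases}
\]
For each nonzero tensor among $x'\otimes y$ and the subtracted terms,
$\delta_i$ is lowered by $1$, $\frac32$ or $2$. (Here we use $S_2y=0$ when
$q=1$.) If $\delta_i<-1$, write $y=S_qy'$ and expand in the same way; then
$\delta_i$ is raised by $1$, $\frac32$ or $2$. In both cases $|\delta_i|$
strictly decreases and the other $\delta_j$ are unchanged.
\end{proof}

\begin{lemma}\label{lem:two}
If $p+q\neq0$, then $[M(p),M(q)]\subset M$.
\end{lemma}

\begin{proof}
Let $p\geq q>0$. Apply Lemma~\ref{lem:close} to the inverse image of $M$ under
the bracket $M(p)\otimes M(q)\to\fg$; the close pairs are covered by (CR1).
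In particular, $M(2)$ commutes with $M(1)+M(2)$. Applying $\bn_0$, we get the
case $p,q<0$, and also
\begin{equation}\label{eq:lower}
M(-p)=f^pM(p)\qquad(p=1,2).
\end{equation}
Up to $\bn_0$, it remains to consider $[x,y]$ with $x\in M_\al$, $a(\al)=2$
and $y\in M(-1)$. Using $T$, we may assume $\al\in B$. Write $y=fw$ with
$w\in M(1)$. Then $[x,y]=H_xw$, and $H_x\in\cN$ by Lemma~\ref{lem:N}.
\end{proof}

\begin{lemma}\label{lem:three}
For $p=1,2$, we have $[M(p),M(-p)]\subset\cN$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:two} and the Jacobi identity,
\begin{equation}\label{eq:easy}
[[M(p),M(-p)],M(q)]\subset M\qquad\mbox{if }q\neq\pm p.
\end{equation}
Using $\bn_0$, we are reduced to showing $xzM(-p)\subset M$ for
$x,z\in M(p)$. The tensors $\sum x\otimes z$ such that the operator $\sum xz$
maps $M(-p)$ into $M$ form a subspace which is stable under $T$ and the even
part of $\cN$. By Lemma~\ref{lem:close}, we may assume that $x=E_\al$ and
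$z=E_\beta$, where $\al,\beta\in B$ and $|\al+\beta|\leq2$. By
(\ref{eq:lower}), we must show $xzf^pw\in M$ for $w\in M(p)$.

Let $p=2$. Then $x\circ z\in\cP$ by (CR2). So $H_x$, $H_z$ and $H_{x\circ z}$
lie in $\cN$ by Lemma~\ref{lem:N}, and (\ref{eq:quad}) gives the claim.

Let $p=1$, and put $z':=[f,z]\in\cP$. Then
\[
xzfw=[x,[f,[z,w]]]-[[x,z'],w]\pm[z',[x,w]].
\]
The first term is in $M$ by (\ref{eq:easy}), since
$[f,[z,w]]\in[M(-2),M(2)]$. The second is in $M$ by Lemma~\ref{lem:N}, and the
third by Lemma~\ref{lem:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:two} and \ref{lem:three}, the space
$M+[M(1),M(-1)]+[M(2),M(-2)]$ is stable under the adjoint action of the
generators. It contains them, so it is $\fg$. Hence $\fg(p)=M(p)$ for
$p\neq0$. By Lemma~\ref{lem:M}, $\pi$ is surjective and
$\ker\pi\subset\fg(0)$. Therefore
$[\ker\pi,E_\gamma]\subset\ker\pi\cap\fg(a(\gamma))=0$, that is, $\ker\pi$ is
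central. Finally $\fg$ is perfect, because
$[[e_0,f_0],E_\gamma]=a(\gamma)E_\gamma$. So $\pi$ is an isomorphism.
\end{proof}

\section{Presentations with few relations}

Relators of the same parity and of distinct degrees can be replaced by their
sum, once a generic degree derivation is known to act correctly. The
difficulty is that many of our relations have the same degree. We shall
replace them by relations whose degrees are all different. Put
$\sigma:=\sigma_1$. If $\beta\in\Phi$, then $\beta+2\Z\sigma$ lies in the orbit
of $\beta$ under $t_1$, so it consists of roots of the same parity.

\subsection{Commuting shifts and a generating set}

\begin{lemma}\label{lem:heis}
Let $\beta\in\Phi$. There are pairwise commuting even elements
$h(k)\in K_{2k\sigma}$ $(k\geq1)$ such that
$[h(k),K_\gamma]=K_{\gamma+2k\sigma}$ for all $\gamma\in\beta+2\Z\sigma$.
\end{lemma}

\begin{proof}
Let $\theta':=\pm\beta$ if $a(\beta)=\pm2$, and $\theta':=\theta$ otherwise.
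Since $K(\pm4)=0$, suitably normalized root vectors for $\pm\theta'$ and
$\pm(2\sigma-\theta')$ satisfy the Chevalley--Serre relations of type
$A_1^{(1)}$. These relations define the derived affine algebra
$\fsl_2\otimes\C[t^{\pm1}]\oplus\C c$ (see \cite[Theorems~7.4 and~9.11]{K}).
So this algebra maps to $K$, with $c$ acting as zero. The images $e(k)$,
$h(k)$, $f(k)$ of its standard basis have degrees $\theta'+2k\sigma$,
$2k\sigma$, $-\theta'+2k\sigma$, and $[e(k),f(-k)]$ acts on $K(p)$ as $p$.
The $h(k)$ with $k\geq1$ commute.

If $a(\beta)=\pm2$, then $K_\gamma$ is spanned by some $e(j)$ or $f(j)$, and the
claim is clear. On $K(1)$ and $K(-1)$, the element $h(k)=[e(k),f(0)]$ acts as
$e(k)f(0)$ and $-f(0)e(k)$ respectively. These maps are bijective by
$\fsl_2$-theory.
\end{proof}

Let $\epsilon:=0$ if $L$ is a Lie algebra, and $\epsilon:=1$ otherwise.

\begin{lemma}\label{lem:gen}
$K$ has a finite family of generators $y_s$ $(s\in S)$ of parity $\epsilon$,
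with pairwise distinct nonzero degrees $\gamma_s$, such that each $y_s$ has
the form $x_\beta$ or $[x_\beta,x_{\beta'}]$ with $\beta,\beta'\in\Phi$.
\end{lemma}

\begin{proof}
If $\epsilon=0$, take the $x_\gamma$ with $\gamma\in B$. Let $\epsilon=1$. By
(LT3) there is an odd root $\nu$. Since $2\bar\nu\in\Delta$, we may apply $W$
and assume $2\bar\nu=\bar\theta$. For each even $\gamma\in B$, choose
$\nu_\gamma\in\nu+2\Z\sigma$, and replace $x_\gamma$ by the nonzero elements
among $x_{\pm\nu_\gamma}$ and $[x_{\pm\nu_\gamma},x_\gamma]$. These are odd. By
the Jacobi identity, they generate a subalgebra containing
$[h_{\nu_\gamma},x_\gamma]=2a(\gamma)x_\gamma$. The degrees are as required if
the numbers $c_1(\nu_\gamma)$ are large and far apart.
\end{proof}

\subsection{Separating the degrees of the relations}

Let $F$ be the free Lie superalgebra on letters $Y_s$ ($s\in S$), with the
degrees and the parity of the $y_s$. A {\it lift} of a homogeneous element of
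$K$ means an inverse image under $F\to K$ with the same degree and parity.
Choose lifts $X_\gamma$ of $x_\gamma$ ($\gamma\in B$). They generate a
subalgebra $F'$ which maps onto $K$. All further lifts are taken in $F'$. Let
$\rho_1,\ldots,\rho_J\in F'$ be the relators (CR1--2) evaluated at the
$X_\gamma$. Let $d_2,\ldots,d_m$ be linearly independent elements of $D$; we
also use them as new even letters of degree $0$.

We now use positive integers $k_j$ and $k_{\omega,j}$, to be fixed below. For
$1\leq j\leq J$, choose lifts $v_j^\pm$ of root vectors for
$\pm(\theta+2k_j\sigma)$ such that $z_j:=[v_j^+,v_j^-]$ lifts
$h_{\theta+2k_j\sigma}$. Put $I:=J+m-1$, and let $z_{J+1},\ldots,z_I$ be the
letters $d_2,\ldots,d_m$. In $\fe$, the element $z_j$ acts on $K_\beta$ as
$\zeta_j(\beta)$ for some $\zeta_j\in\mathrm{Hom}(\Gamma,\C)$, and $\zeta_j=a$
if $j\leq J$. For homogeneous $w\in F$, put
\[
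\partial_jw:=[z_j,w]-\zeta_j(\deg w)\,w .
\]
Then $\partial_j[w,w']=[\partial_jw,w']+[w,\partial_jw']$.

Let $\omega$ run over the occurrences of root vectors in the expressions for
the $y_s$ given by Lemma~\ref{lem:gen}. Suppose that $\omega$ is an occurrence
of $x_\beta$. For $1\leq j\leq I$, let $A_{\omega,j}$ lift the element
$h(k_{\omega,j})$ which Lemma~\ref{lem:heis} attaches to $\beta$. By that
lemma, there is a lift $b_\omega$ of a root vector such that
\[
w_\omega:=(\ad A_{\omega,1})\cdots(\ad A_{\omega,I})\,b_\omega
\]
lifts $x_\beta$. Let $w_{\omega,j}$ be the same word with $\ad A_{\omega,j}$
omitted. Let $W_s\in F'$ be obtained from the expression for $y_s$ by
substituting $w_\omega$ for each occurrence $\omega$. Consider the following
relators, all of which vanish in $\fe$:
\[
\begin{array}{lll}
&\mbox{relator}&\mbox{degree}\\[2pt]
\mbox{(SD1)}\quad&Y_s-W_s&\gamma_s\\
\mbox{(SD2)}&[A_{\omega,i},A_{\omega,j}]\quad(i<j)\qquad
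&2(k_{\omega,i}+k_{\omega,j})\sigma\\
\mbox{(SD3)}&\partial_jA_{\omega,j}&2k_{\omega,j}\sigma\\
\mbox{(SD4)}&\partial_jw_{\omega,j}&\beta-2k_{\omega,j}\sigma\\
\mbox{(SD5)}&[v_j^\pm,\rho_j]\quad(j\leq J)&\deg\rho_j\pm(\theta+2k_j\sigma).
\end{array}
\]
If $\epsilon=1$, replace each even relator $\rho$ in this list by the relators
$[Y_s,\rho]$ ($s\in S$). This does not affect (SD1). Let $\mathcal R$ be the
resulting list. All its members have parity $\epsilon$.

Take the $k_j$ and $k_{\omega,j}$ to be pairwise distinct numbers of the form
$2^iC$ with $i\geq0$. Then the numbers
\[
0,\qquad 2(k_{\omega,i}+k_{\omega,j})\ \ (i<j),\qquad\pm2k_{\omega,j},\qquad\pm2k_j
\]
are pairwise distinct multiples of $C$. The remaining summands in the degrees
do not depend on $C$, and the $\gamma_s$ are distinct and nonzero. So, for a
large integer $C$, {\it the members of $\mathcal R$ have pairwise distinct
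nonzero degrees}.

Let $\mathfrak t\subset K_0$ be the span of the $h_\gamma$ ($\gamma\in R$). The
elements of $D\oplus\mathfrak t$ act on $K$ through functionals on $\Gamma$,
and these separate the points of $\Gamma$. Choose a generic
$d_1\in D\oplus\mathfrak t$. Then $d_1,\ldots,d_m$ commute and span a
complement to $K$ in $\fe$. Moreover $d_1$ is injective on the finite set
consisting of $0$ and the degrees of the members of $\mathcal R$. This set
contains the $\gamma_s$.

\begin{lemma}\label{lem:spread}
$\fe$ is defined by the generators $d_1,\ldots,d_m$, $Y_s$ $(s\in S)$ and the
relations
\[
[d_i,d_j]=0\quad(i<j),\qquad[d_1,Y_s]=d_1(\gamma_s)Y_s,\qquad
\rho=0\quad(\rho\in\mathcal R).
\]
\end{lemma}

\begin{proof}
We compute in the algebra $\fe'$ with this presentation. There $Y_s=W_s$, and
each relator (SD2--5) commutes with the image of $F$. By (SD2), the operators
$\ad A_{\omega,j}$ ($1\leq j\leq I$) commute on this image. So
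$w_\omega=[A_{\omega,j},w_{\omega,j}]$ for {\it every} $j$. By (SD3--4),
\[
\partial_jw_\omega=[\partial_jA_{\omega,j},w_{\omega,j}]
+[A_{\omega,j},\partial_jw_{\omega,j}]=0 .
\]
Hence $\partial_jY_s=\partial_jW_s=0$, and $\partial_j$ vanishes on the image
of $F$. For $j\leq J$, (SD5) now gives
\[
a(\deg\rho_j)\,\rho_j=[z_j,\rho_j]
=[v_j^+,[v_j^-,\rho_j]]-[v_j^-,[v_j^+,\rho_j]]=0,
\]
so $\rho_j=0$. By Theorem~\ref{thm:main}, $x_\gamma\mapsto X_\gamma$ defines a
homomorphism $K\to\fe'$. All the $d_i$ act correctly on its image, so it
extends to $\fe\to\fe'$. This map is surjective since $Y_s=W_s$ and
$W_s\in F'$. Its composite with the natural map $\fe'\to\fe$ is the identity.
\end{proof}

\subsection{Merging generators and relations}

Let $\lambda_1,\ldots,\lambda_N$ be distinct scalars. By Lagrange
interpolation, generators $Z_1,\ldots,Z_N$ of the same parity, together with
the relations $[d_1,Z_i]=\lambda_iZ_i$, can be replaced by the one generator
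$Z=\sum Z_i$ and the one relation $\prod_i(\ad d_1-\lambda_i)Z=0$. We call this
{\it merging} the $Z_i$.

Put $\Omega:=\sum_{\rho\in\mathcal R}\rho$. Modulo the relations of
Lemma~\ref{lem:spread} which involve $d_1$, the summands are eigenvectors of
$\ad d_1$ with distinct nonzero eigenvalues. So $\mathcal R$ can be replaced by
the single relation $\Omega=0$. If $\epsilon=0$ and $m\geq3$, then $[d_2,d_3]$
has eigenvalue $0$ and the same parity as $\Omega$. In this case the two
relations $[d_2,d_3]=0$ and $\Omega=0$ can be replaced by
\begin{equation}\label{eq:absorb}
[d_2,d_3]+\Omega=0 .
\end{equation}
We obtain the following presentations of $\fe$.

(i) If $\epsilon=1$ or $m=1$, merge the $Y_s$. This leaves $m+1$ generators
and $\binom m2+2$ relations.

(ii) If $\epsilon=0$ and $m=2$, merge $d_2$ and the $Y_s$. This leaves two
generators and two relations.

(iii) If $\epsilon=0$ and $m\geq3$, merge $d_2$ and the $Y_s$, and use
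(\ref{eq:absorb}). The merging relation takes the place of $[d_1,d_2]=0$, and
(\ref{eq:absorb}) that of $[d_2,d_3]=0$. This leaves $m$ generators and
$\binom m2$ relations.

\section{Lower bounds}

Fix a presentation of $\fe$ with generators $y_1,\ldots,y_g$ and $r$
relations. It is also a presentation of the associative algebra $U:=U(\fe)$.
So there is an exact sequence of left $U$-modules
\begin{equation}\label{eq:res}
U^r\xrightarrow{\ \phi\ }U^g\longrightarrow U\longrightarrow\C\longrightarrow0,
\end{equation}
where the second map is $(b_i)\mapsto\sum b_iy_i$.

\subsection{The homological bound}

\begin{lemma}\label{lem:hom}
$r\geq g-m+\binom m2$.
\end{lemma}

\begin{proof}
Let $k$ be the rank of $\C\otimes_U\phi$. By (\ref{eq:res}),
$\dim\mathrm{Tor}^U_1(\C,\C)=g-k$ and $\dim\mathrm{Tor}^U_2(\C,\C)\leq r-k$.
The first space is $\fe/[\fe,\fe]\cong D$. The second has $\bigwedge^2D$ as a
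direct summand, since $U(D)$ is a retract of the augmented algebra $U$.
\end{proof}

\subsection{The growth bound}

After a linear change of the generators, we may assume that $y_1$ is even and
that there is a homomorphism $\chi:\fe\to\C$ with $\chi(y_1)=1$ and
$\chi(y_j)=0$ for $j\geq2$.

\begin{lemma}\label{lem:syz}
The image of $\phi$ contains a free submodule of rank $g-1$.
\end{lemma}

\begin{proof}
The ideal $\fk:=\ker\chi$ is generated, as an algebra, by the elements
$y_{ij}:=(\ad y_1)^iy_j$ with $i\geq0$, $j\geq2$. It contains $K$ with finite
codimension, so it is finitely generated. Choose $N$ such that the $y_{ij}$
with $i<N$ generate it. Then
$y_{Nj}\in\sum_{i<N,\,j'\geq2}U(\fk)y_{ij'}$. Since
$y_{ij}\equiv y_1^iy_j$ modulo $Uy_1$, we obtain $g-1$ elements of the kernel
of $U^g\to U$. Their last $g-1$ coordinates form a matrix
$y_1^N\cdot\mathrm{Id}-A$, where the entries of $A$ lie in
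$\sum_{i<N}U(\fk)y_1^i$. Comparing top terms in $U=\bigoplus_iU(\fk)y_1^i$, we
see that the rows of this matrix are left linearly independent.
\end{proof}

\begin{lemma}\label{lem:growth}
If $U^r$ contains a direct sum $P\oplus U\xi$, where $P$ is free of rank $g-1$
and $\xi\neq0$, then $r\geq g$.
\end{lemma}

\begin{proof}
Let $\fe_i$ be the span of the Lie monomials of length less than $i$ in the
$x_\gamma$ ($\gamma\in B$) and a basis of $D$. Then
$[\fe_i,\fe_j]\subset\fe_{i+j-1}$. Moreover, $\fe_i$ lies in the span of $D$
and the elements $x_\beta$, $[x_\gamma,x_\beta]$ with $\gamma\in B$,
$\beta\in\Phi$, $|\beta|\leq2i$. So $\dim\fe_i=O(i^n)$.

Choose an ordered basis of $\fe$, consisting of even and odd vectors, which is
adapted to this filtration. Give a basis vector $b$ the weight
$\mathrm{wt}\,b:=\min\{i\,|\,b\in\fe_i\}$. Let $U_i$ be the span of the PBW
monomials of total weight at most $i$. This is an algebra filtration, and
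$\mathrm{gr}\,U$ is the free supercommutative algebra on the basis. The series
\[
\sum_i(\dim U_i)\,t^i=\frac1{1-t}\prod_{b\ \mathrm{even}}
\frac1{1-t^{\mathrm{wt}\,b}}\prod_{b\ \mathrm{odd}}(1+t^{\mathrm{wt}\,b})
\]
converges for $0<t<1$, because $\sum_bt^{\mathrm{wt}\,b}$ does. So $\dim U_i$
grows subexponentially (cf.\ \cite{Sm}).

Take the leading term, in $\mathrm{gr}\,U$, of a nonzero coordinate of $\xi$.
It involves finitely many odd basis vectors, say $N$ of them. Multiplication by
it is injective on the subalgebra of $\mathrm{gr}\,U$ generated by all the
other basis vectors. Let $U'_i\subset U_i$ be the span of the monomials which
omit these $N$ vectors. Then $b\mapsto b\xi$ is injective on $U_i'$, and
$\dim U'_i\geq2^{-N}\dim U_i$. Choose $k\geq1$ such that $U_k$ contains the
coordinates of $\xi$ and of a basis of $P$. Then
\[
(g-1+2^{-N})\dim U_i\leq r\dim U_{i+k}\qquad(i\geq0).
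\]
If $r\leq g-1$, this forces exponential growth, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
The algebra $\fe$ contains a copy of $\fsl_2$, and $U$ is free over
$U(\fsl_2)$. If $\phi$ were injective, then (\ref{eq:res}) would be a free
resolution of $\C$ over $U(\fsl_2)$ of length two. This contradicts
$H^3(\fsl_2,\C)\neq0$. So there is a nonzero $\xi\in\ker\phi$. Lift the free
module of Lemma~\ref{lem:syz} to a submodule $P\subset U^r$ on which $\phi$ is
injective. Then $P\cap U\xi=0$, and Lemma~\ref{lem:growth} gives $r\geq g$.
Together with Lemma~\ref{lem:hom}, this proves (1).

Since $\fe/[\fe,\fe]\cong D$, at least $m$ generators are even. If
$\epsilon=0$, then also $g\geq2$, as $\fe$ is not abelian. If $\epsilon=1$, at
least one generator is odd, so $g\geq m+1$. Substituting these inequalities in
(1) gives all the lower bounds in (2) and (3). The presentations required in
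(2) and (3) are those of Subsec.~4.3.
\end{proof}

\end{document}
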